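\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,total={150mm,225mm},top=32mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqm}{\mathbb F_{q^m}}
\newcommand{\Fqu}{\mathbb F_{q^u}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Code}{\mathcal C}
\newcommand{\Gs}{\mathcal G}
\newcommand{\Ps}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Vs}{\mathcal V}
\newcommand{\dist}{d_{\Sigma R}}
\newcommand{\wt}{\mathrm{wt}_{\Sigma R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\poly}{poly}

\title{Near-Optimal Time Lower Bounds for Decoding\\ in the Rank and Sum-Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
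\maketitle

\begin{abstract}
A linear code of length $n$ over $\mathbb F_{q^n}$ can be decoded in the rank metric by exhaustive search in time $2^{O(n^2)}$, for fixed $q$.
We prove that this is essentially optimal: under the Exponential Time Hypothesis (ETH), decoding requires time $2^{n^{2-o(1)}}$.
The known reductions from the Hamming metric cannot give more than $2^{O(n)}$.

The bound holds over every fixed base field and at every rate, for one explicit sequence of codes, and even for approximating the distance to the code within a factor $3/2-\varepsilon$.
In the sum-rank metric with $\ell$ blocks of size $m\times m$, where $\ell$ is at most polynomial in $m$, the bound for exact decoding is $2^{\ell m^{2-o(1)}}$, which is again essentially optimal.
A randomized variant covers all extension degrees in the rank metric, including primes.

The proof expresses a formula with $n^{2-o(1)}$ clauses by linear conditions and two products of skew polynomials, and checks these products with a single rank condition.
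\end{abstract}

\section{Introduction}\label{sec:intro}

The sum-rank metric interpolates between the Hamming metric and the rank metric.
A word over $\Fqm$ is cut into $\ell$ blocks, each block is read as a matrix over $\Fq$, and the ranks of these matrices are added.
The metric is used in multishot network coding~\cite{NU10} and is studied for code-based cryptography~\cite{PRR22}.
For $\ell=1$ it is the rank metric.

Codes with algebraic structure can be decoded quickly.
Examples are Gabidulin codes~\cite{Gab85}, linearized Reed--Solomon codes~\cite{MP18}, and their interleaved versions, for which Bartz and Puchinger~\cite{BP22} correct random errors well beyond half the minimum distance in a subquadratic number of field operations.
For general linear codes the picture is very different.
If $m$, the dimension and the error rank are all proportional to the length $n$, the best known decoders in the rank metric take time $2^{\Theta(n^2)}$, compared with $2^{\Theta(n)}$ in the Hamming metric over $\Fq$.
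This quadratic exponent is a main reason for using the rank metric in cryptography, because it allows short codes.

It has not been clear whether the quadratic exponent is inherent.
Decoding in the rank metric is NP-hard, but to our knowledge the existing results are consistent with a decoder that runs in time $2^{O(n)}$.
We show that, under ETH, the exponent is inherent up to a factor $n^{o(1)}$.

\subsection{Related Results}

Generic decoders guess a part of the error support~\cite{GRS16} or solve polynomial systems~\cite{BBC20}.
Support guessing was extended to the sum-rank metric in~\cite{PRR22}, and to Gabidulin codes beyond half the distance in~\cite{RJB20}.

For $\Fq$-linear matrix codes, decoding is the MinRank problem.
It is NP-hard~\cite{BFS99}, for instance because a Hamming-metric word can be placed on the diagonal~\cite{Cou01}.
For $\Fqm$-linear codes, Gaborit and Z\'emor~\cite{GZ16} gave a randomized reduction from the Hamming metric, which was carried over to the sum-rank metric in~\cite{PRR22}.
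Gandikota, Jha and Venkitesh~\cite{GJV26} made it deterministic and obtained every constant approximation gap with $m=O(n^{1+\varepsilon})$.
These reductions start from a Hamming-metric instance over $\Fq$ of length at most $n$.
Such an instance can be solved in time $2^{O(n)}$, so they cannot yield a larger lower bound.

Gaborit~\cite{Gab26} gave a different deterministic reduction with $m=O(n)$ and proved that maximum-likelihood decoding of Gabidulin codes is NP-hard already in dimension one.
A code of dimension one has only $q^m$ codewords, so these instances are also solvable in time $2^{O(m)}$.

\subsection{Our Techniques \& Contributions}

In Section~\ref{sec:main} we construct explicit codes with $\ell$ blocks of length $m$ over $\Fqm$ whose received words can express every 3-CNF formula with $\ell m^{2-o(1)}$ clauses (Theorem~\ref{thm:main}).
A received word has only $O(\ell m^2)$ bits, so almost nothing is lost.
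The lower bounds follow in Corollary~\ref{cor:eth}.
In Section~\ref{sec:prime} we remove, for the rank metric, the divisibility condition that this construction places on $m$ (Theorem~\ref{thm:prime}).
Table~\ref{tab:overview} gives an overview.

\begin{table}[ht]
\centering\small
\caption{Hardness of decoding $\Fqm$-linear codes of length $n$ for fixed $q$. The first two rows give the largest bound that the reduction could imply. Randomized reductions use the randomized version of ETH.}\label{tab:overview}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l|l|l}
Metric & Shape & Reduction & Gap & Time under ETH & Reference\\ \hline\hline
rank & $m>n^2$ & randomized & exact & at most $2^{O(n)}$ & \cite{GZ16}\\
rank & $m=O(n^{1+\varepsilon})$ & deterministic & any constant & at most $2^{O(n)}$ & \cite{GJV26}\\ \hline
rank & $m=n$ & deterministic & $3/2-\varepsilon$ & $2^{n^{2-o(1)}}$ & Thm.~\ref{thm:main}\\
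rank & $m=n$, all $m$ & randomized & $19/18-\varepsilon$ & $2^{n^{2-o(1)}}$ & Thm.~\ref{thm:prime}\\
sum-rank & $n=\ell m$ & deterministic & exact & $2^{\ell m^{2-o(1)}}$ & Thm.~\ref{thm:main}
\end{tabular}
\end{table}

The proof has two steps.
The first turns a formula with $h^{2-o(1)}$ clauses into $O(\log^2h)$ equations between $h\times h$ matrices.
It rests on two known ideas.
Progression-free sets~\cite{Beh46} embed $h^{2-o(1)}$ independent scalar products into one matrix product, as in~\cite{RS78,Str88}.
Permutation networks~\cite{Ben64,Wak68} give a formula a regular layout, as in short probabilistically checkable proofs~\cite{PS94}.

The second step checks all these equations with a rank condition on an $\Fqm$-linear code.
That a rank condition can check a product is classical (cf.~\cite{BFS99}), and error-correcting codes have been used to obtain gaps without the PCP theorem~\cite{BGR25}.
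Here we interpolate the matrices by skew polynomials of small degree.
A wrong product then differs from the right one by a Gabidulin codeword, which has large rank.
The main obstacle is linearity over $\Fqm$: a coordinate that is not constant on the code takes every value in $\Fqm$, so no part of it can be prescribed.
We overcome this with a palindromic polynomial that forces all variables into a subfield (Lemma~\ref{lem:test}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The prime power $q$ is fixed, and logarithms are binary.
We write $\sigma(a)=a^q$.
The letter $u$ denotes a divisor of $m$, so that $\Fqu\subseteq\Fqm$.
Rows and columns of $h\times h$ matrices are indexed by $\ZZ_h=\{0,\dots,h-1\}$, and $\circ$ is the entrywise product.

\subsection{Sum-Rank Metric}

For a vector $\bm e$ over $\Fqm$, let $\rk_q(\bm e)$ be the dimension of the $\Fq$-span of its entries.
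The sum-rank weight of $\bm e=(\bm e^{(1)}\mid\dots\mid\bm e^{(\ell)})$ is
\[
\wt(\bm e)=\sum_{i=1}^{\ell}\rk_q(\bm e^{(i)}).
\]
A linear code is an $\Fqm$-subspace $\Code\subseteq\Fqm^n$.
The distance of a word $\bm r$ from $\Code$ is
\[
\dist(\bm r,\Code)=\min_{\bm c\in\Code}\wt(\bm r-\bm c).
\]
The \emph{decoding problem} asks, given $\bm r$ and $t$, whether $\dist(\bm r,\Code)\le t$.

We use one padding operation.
Append new coordinates to the blocks and let $\bm r$ be zero on them.
Let the codewords be arbitrary on some of the new coordinates and zero on the others.
This raises the length and the dimension by the corresponding amounts.
It preserves $\dist(\bm r,\Code)$, since deleting coordinates cannot increase the weight and appending zeros does not change it.

\subsection{Skew Polynomials}

The ring $\Fqm[x;\sigma]$ consists of the polynomials $v=\sum_iv_ix^i$ with the rule $xa=\sigma(a)x$.
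We evaluate by $v(\beta)=\sum_iv_i\sigma^i(\beta)$.
This expression is $\Fq$-linear in $\beta$ and $\Fqm$-linear in the coefficients, and $(vw)(\beta)=v(w(\beta))$.
The \emph{leading} and \emph{trailing} coefficients of $v\neq0$ are its nonzero coefficients of highest and lowest index.

We use two standard facts~\cite{Ore33}, both over $\Fqu$.
Any values at $H$ points that are linearly independent over $\Fq$ can be interpolated by a polynomial of degree less than $H$.
Every $h$-dimensional $\Fq$-subspace is the exact set of roots of a monic polynomial of degree $h$, its \emph{subspace polynomial}.

Lemma~\ref{lem:rank} extends the bound on the number of roots to several polynomials.

\begin{lemma}[Rank of Several Polynomials]\label{lem:rank}
Let $v_1,\dots,v_\rho\in\Fqm[x;\sigma]$ be nonzero and of degree at most $\Delta$.
Suppose that their leading coefficients are linearly independent over $\Fqu$, or that their trailing coefficients are.
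Then
\[
\dim_{\Fq}\bigl(v_1(\Fqu)+\dots+v_\rho(\Fqu)\bigr)\ge\rho(u-\Delta).
\]
\end{lemma}

The proof is given in Appendix~\ref{app:rank}.

\subsection{Cost Model}

We count bit operations.
For fixed $q$, the fields we need, their generators and their embeddings can be computed deterministically in time $\poly(m)$~\cite{Ber70,Sho90}.

ETH~\cite{IP01} asserts that, for some $\eta>0$, satisfiability of 3-CNF formulas in $N$ variables cannot be decided in time $2^{\eta N}$.
By the sparsification lemma~\cite{IPZ01}, it implies that satisfiability of 3-CNF formulas with $N$ \emph{clauses} cannot be decided in time $2^{o(N)}$.
We use it in this form.
The same holds for the randomized and non-uniform versions of the hypothesis.

\section{Hardness of Decoding Linear Sum-Rank-Metric Codes}\label{sec:main}

We state the main result and its consequence first.
The proof of the theorem occupies Sections~\ref{sec:matrix}--\ref{sec:code}.

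\begin{theorem}[Formulas as Received Words]\label{thm:main}
Fix rational numbers $R,\varepsilon\in(0,1)$ and $\kappa\ge1$, and put $\nu=\lceil4/(1-R)\rceil$.
There is a constant $c$ such that the following holds for all sufficiently large $m=\nu u$ and all $\ell\le m^\kappa$.

There is a linear code $\Code$ over $\Fqm$ with $\ell$ blocks of length $m$ and dimension $\lfloor R\ell m\rfloor$, such that every 3-CNF formula $\varphi$ with at most
\[
\ell m^2\,2^{-c\sqrt{\log m}}
\]
clauses can be mapped to a word $\bm r_\varphi$ with
\begin{align*}
\dist(\bm r_\varphi,\Code)&=2\ell u&&\text{if $\varphi$ is satisfiable,}\\
\dist(\bm r_\varphi,\Code)&\ge2\ell u+(1-\varepsilon)u&&\text{otherwise.}
\end{align*}
The code does not depend on $\varphi$.
Both $\Code$ and $\bm r_\varphi$ can be computed deterministically in time $\poly(m)$.
\end{theorem}

\begin{corollary}[Time Lower Bound]\label{cor:eth}
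Assume ETH, and let $\ell$ be constant or $\ell=\lceil m^\lambda\rceil$ for a fixed rational $\lambda>0$.
There is a constant $c'$ such that no algorithm solves the decoding problem for the codes of Theorem~\ref{thm:main} in time
\[
2^{\,\ell m^2/2^{c'\sqrt{\log m}}}.
\]
For $\ell=1$, no algorithm with this running time approximates the distance to the code within a factor smaller than $(3-\varepsilon)/2$.
\end{corollary}

\begin{proof}
Let $N_m$ be the bound on the number of clauses in Theorem~\ref{thm:main}.
Given a formula with $N$ clauses, take the smallest admissible $m$ with $N_m\ge N$.
The ratios $N_{m+\nu}/N_m$ are bounded, so $N_m=O(N)$.
With $c'=c+1$, the algorithm would decide satisfiability in time $\poly(N)+2^{N_m/2^{\sqrt{\log m}}}=2^{o(N)}$.
For $\ell=1$ the two cases of the theorem are distance $2u$ and distance at least $(3-\varepsilon)u$.
\end{proof}

Trying all codewords takes time $2^{O(\ell m^2)}$, so only a factor $m^{o(1)}$ in the exponent remains open.
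Since the code is fixed for each length, under non-uniform ETH the bound also holds after arbitrary preprocessing of the code, in the sense of~\cite{BN90}, provided that the stored data obey the same bound.

\subsection{Systems of Matrix Equations}\label{sec:matrix}

\begin{definition}[Matrix System]\label{def:system}
A \emph{matrix system} of dimension $h$ consists of unknowns $X_1,\dots,X_V\in\Fq^{h\times h}$ and a list of \emph{product equations} $X_\alpha=X_\beta X_\gamma$.
In addition, each unknown $X_\alpha$ is declared to be free, or equal to a given constant matrix, or equal to $X_\beta\pm X_\gamma$ for some $\beta,\gamma<\alpha$.
The \emph{size} of the system is the larger of $V$ and the number of product equations.
Its \emph{shape} consists of all these data except the values of the constants.
\end{definition}

Lemma~\ref{lem:system} shows that very few matrix equations can express a very long formula.

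\begin{lemma}[Formulas as Matrix Systems]\label{lem:system}
There are constants $c_0,c_1$ such that the following holds for all sufficiently large $h$ and every power of two $\mu\ge1$.
There is a shape of dimension $h$ and size at most $c_1\mu\log(\mu h)\log h$ such that, for every 3-CNF formula $\varphi$ with at most $\mu h^22^{-c_0\sqrt{\log h}}$ clauses, the constants can be chosen so that the system is solvable if and only if $\varphi$ is satisfiable.
The shape and the constants can be computed in time $\poly(\mu h)$.
\end{lemma}

The proof is given in Appendix~\ref{app:system}.

\subsection{A Rank Test for Products of Skew Polynomials}\label{sec:test}

Let $m=\nu u$ with $\nu\ge4$, and let $\theta$ generate $\Fqm$ over $\Fq$.
Then $1,\theta,\theta^2,\theta^3$ are linearly independent over $\Fqu$.
Fix an integer $H\ge2$ and a monic polynomial $\Lambda\in\Fqu[x;\sigma]$ of degree $H+1$ with constant term zero.

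The test takes four polynomials $A,B,C,E\in\Fqm[x;\sigma]$ with
\begin{equation}\label{eq:degrees}
\deg A<H,\qquad \deg B\le H,\quad B_0=0,\qquad \deg C\le2H,\qquad \deg E\le2H.
\end{equation}
List their $J=6H+2$ coefficients (omitting $B_0$) as $z_0,\dots,z_{J-1}$, and define the palindromic polynomial
\[
D=\sum_{i=0}^{J-1}z_i\,\bigl(x^i+x^{2J-1-i}\bigr).
\]
Put
\begin{equation}\label{eq:v}
v_1=1,\qquad v_2=D,\qquad v_3=\theta+\theta^2B+\theta^3\Lambda,\qquad v_4=\theta A+\theta^2C+\theta^3E.
\end{equation}
The \emph{test word} $\bm e(A,B,C,E)\in\Fqm^{4u}$ lists the values of $v_1,\dots,v_4$ at a fixed $\Fq$-basis of $\Fqu$.
It is an $\Fqm$-affine function of the coefficients $z_i$.

\begin{lemma}[Rank Test]\label{lem:test}
Call $(A,B,C,E)$ \emph{valid} if all four polynomials lie in $\Fqu[x;\sigma]$ and satisfy $C=BA$ and $E=\Lambda A$.
The test word has rank $2u$ if the quadruple is valid, and rank at least $3u-42H$ otherwise.
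\end{lemma}

\begin{proof}
The rank is the dimension of $\Vs=v_1(\Fqu)+\dots+v_4(\Fqu)$.
All polynomials below have degree at most $2J-1\le14H$.
For an invalid quadruple it therefore suffices to find three polynomials that map $\Fqu$ into $\Vs$ and satisfy the hypothesis of Lemma~\ref{lem:rank}.
Whatever the coefficients of $B$ are, $v_3$ has trailing coefficient $\theta$ and leading coefficient $\theta^3$.

\emph{Case 1: some $z_i$ is not in $\Fqu$.}
Let $D'$ be obtained from $D$ by replacing every coefficient that lies in $\Fqu$ by zero.
Then $D-D'\in\Fqu[x;\sigma]$, so $D'(\Fqu)\subseteq\Vs$.
The polynomial $D'$ is nonzero and palindromic.
Hence its leading and trailing coefficients are the same element $\zeta\notin\Fqu$.
The polynomials $v_1,D',v_3$ have trailing coefficients $1,\zeta,\theta$ and leading coefficients $1,\zeta,\theta^3$.
If both triples were dependent over $\Fqu$, then $1,\theta,\theta^3$ would all lie in the plane $\Fqu+\zeta\Fqu$, which is impossible.
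So Lemma~\ref{lem:rank} applies.

\emph{Case 2: all $z_i$ lie in $\Fqu$, but the quadruple is invalid.}
Now $A(\Fqu)\subseteq\Fqu$, so the nonzero polynomial
\[
v=v_4-v_3A=\theta^2(C-BA)+\theta^3(E-\Lambda A)
\]
maps $\Fqu$ into $\Vs$.
Its trailing coefficient is a nonzero element of $\theta^2\Fqu+\theta^3\Fqu$.
Thus $v_1,v_3,v$ have independent trailing coefficients, and Lemma~\ref{lem:rank} applies.

\emph{Case 3: the quadruple is valid.}
Then $v_2(\Fqu)\subseteq\Fqu$ and $v_4=v_3A$, so $\Vs=\Fqu+v_3(\Fqu)$.
For $a,b\in\Fqu$, the element $a+v_3(b)$ has coordinates $a$ and $b$ at $1$ and $\theta$.
Hence $\dim\Vs=2u$.
\end{proof}

\subsection{Code Construction}\label{sec:code}

We distribute the product equations over the $\ell$ blocks and use one test word per block.
The identity $C=BA$ will check the matrix products.
The identity $E=\Lambda A$ will check that certain field elements really represent matrix columns.

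\begin{proposition}[Unpadded Code]\label{prop:core}
Fix an integer $\nu\ge4$ and rational numbers $\varepsilon\in(0,1/2]$ and $\kappa\ge1$.
For all sufficiently large $m=\nu u$ and all $\ell\le m^\kappa$, the conclusion of Theorem~\ref{thm:main} holds for a code $\Code_0$ with $\ell$ blocks of length $4u$ and dimension at most $4\varepsilon\ell u/21$.
\end{proposition}

\begin{proof}
\emph{Parameters.}
Let $\mu$ be the power of two in $(\ell/2,\ell]$, and put
\[
g=\bigl\lceil c_1(\kappa+1)\log^2m\bigr\rceil,\qquad h=\Bigl\lfloor\frac{\varepsilon u}{84g}\Bigr\rfloor,\qquad H=2gh.
\]
Then $42H\le\varepsilon u$ and $h=\Theta(m/\log^2m)$.
Lemma~\ref{lem:system} gives a shape of size at most $g\ell$ that expresses all formulas with at most $\ell m^22^{-c\sqrt{\log m}}$ clauses, for a suitable $c$.
Repeat equations until there are exactly $g\ell$ product equations, and assign $g$ of them to each block.

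Let $\omega$ generate $\Fqu$ over $\Fq$.
We identify $\Fq^h$ with $\Gs=\langle1,\omega,\dots,\omega^{h-1}\rangle_{\Fq}$ through this basis.
Let $\Lambda$ be the subspace polynomial of $\Gs$, multiplied from the left by $x^{H+1-h}$.
It has the form required in Section~\ref{sec:test}, and its set of roots is $\Gs$.

\emph{Linear conditions.}
For each unknown $X_\alpha$ and each $j\in\ZZ_h$ introduce a variable $\xi_{\alpha,j}\in\Fqm$, which stands for column $j$ of $X_\alpha$.
If $X_\alpha$ is declared constant, require $\xi_{\alpha,j}$ to be column $j$ of this constant, as an element of $\Gs$.
If it is declared equal to $X_\beta\pm X_\gamma$, require $\xi_{\alpha,j}=\xi_{\beta,j}\pm\xi_{\gamma,j}$.

For each block introduce its own polynomials $A,B,C,E$ as in~\eqref{eq:degrees}.
Number the equations of the block by $\tau=0,\dots,g-1$.
If equation $\tau$ is $X_\alpha=X_\beta X_\gamma$, require for all $j\in\ZZ_h$ that
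\begin{gather}
A(\omega^{\tau h+j})=\omega^{\tau h}\xi_{\gamma,j},\qquad
B(\omega^{\tau h+j})=\xi_{\beta,j},\qquad
C(\omega^{\tau h+j})=\xi_{\alpha,j},\label{eq:product}\\
A(\omega^{(g+\tau)h+j})=\xi_{\gamma,j},\qquad
E(\omega^{(g+\tau)h+j})=0.\label{eq:confine}
\end{gather}

These are $\Fqm$-linear equations in the $\xi_{\alpha,j}$ and the coefficients of the polynomials.
The formula $\varphi$ affects only their right-hand sides.
They are always consistent.
Indeed, the declarations can be satisfied one after the other, and the polynomials can then be interpolated, since $1,\omega,\dots,\omega^{H-1}$ are independent over $\Fq$.
For $B$, write $B=B'x$ and interpolate $B'$ at the $q$-th powers of the points.

Map each solution to the concatenation of its $\ell$ test words.
The image is a coset $\bm r_\varphi+\Code_0$ of a linear code $\Code_0$ that does not depend on $\varphi$.
Both can be found by linear algebra.
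The dimension of $\Code_0$ is at most the number of variables, which is at most
\[
g\ell h+\ell(6H+2)\le8\ell H\le4\varepsilon\ell u/21 .
\]

By Lemma~\ref{lem:test}, a word of the coset has weight $2\ell u$ if all $\ell$ quadruples are valid, and at least $2\ell u+(1-\varepsilon)u$ otherwise.
It remains to prove that the linear conditions have a solution with all quadruples valid if and only if the matrix system is solvable.

We use the following computation in both directions.
Suppose that $\xi_{\gamma,j}=\sum_iX_\gamma[i,j]\,\omega^i\in\Gs$ and that the conditions on $A$ and $B$ in~\eqref{eq:product} hold.
Then
\begin{equation}\label{eq:compose}
(BA)(\omega^{\tau h+j})=B\Bigl(\sum_iX_\gamma[i,j]\,\omega^{\tau h+i}\Bigr)=\sum_iX_\gamma[i,j]\,\xi_{\beta,i}.
\end{equation}

\emph{Completeness.}
Given a solution of the matrix system, let $\xi_{\alpha,j}\in\Gs$ be the columns of its matrices.
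In each block interpolate $A$ and $B$ over $\Fqu$, and put $C=BA$ and $E=\Lambda A$.
The degrees obey~\eqref{eq:degrees}.
The right side of~\eqref{eq:compose} is column $j$ of $X_\beta X_\gamma$, so the condition on $C$ holds.
The condition on $E$ holds because $\Lambda(\xi_{\gamma,j})=0$.

\emph{Soundness.}
Suppose that all quadruples are valid.
Fix an $\Fq$-linear projection of $\Fqm$ onto $\Gs$, and let $X_\alpha$ be the matrix whose columns are the projections of the $\xi_{\alpha,j}$.
These matrices satisfy all declarations.
Consider a product equation $X_\alpha=X_\beta X_\gamma$.
From $E=\Lambda A$ and~\eqref{eq:confine} we get $\Lambda(\xi_{\gamma,j})=0$, so $\xi_{\gamma,j}\in\Gs$ for all $j$.
From $C=BA$,~\eqref{eq:product} and~\eqref{eq:compose} we then get $\xi_{\alpha,j}=\sum_iX_\gamma[i,j]\,\xi_{\beta,i}$.
Projecting onto $\Gs$ gives $X_\alpha=X_\beta X_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
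We may assume $\varepsilon\le\min\{R,1/2\}$.
Take the code of Proposition~\ref{prop:core}.
Its dimension is at most $\lfloor R\ell m\rfloor$ for large $m$.
Append $m-4u\ge Rm$ coordinates to each block, and let the codewords be arbitrary on just enough of them to reach dimension $\lfloor R\ell m\rfloor$.
This padding preserves the distance.
\end{proof}

\subsection{Applications to Interleaved Codes and Matrix Codes}

The $s$-interleaved code of $\Code$ consists of the $s\times n$ matrices with all rows in $\Code$.
The weight of a block is the $\Fq$-dimension of the span of its columns~\cite{BP22}.
The matrix with first row $\bm r_\varphi$ and all other rows zero has distance $\dist(\bm r_\varphi,\Code)$ from this code: deleting rows cannot increase the weight, and zero rows add nothing.
So Corollary~\ref{cor:eth} holds for worst-case decoding of interleaved codes of every order $s\le\poly(m)$.

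A linear code of length $m$ over $\Fqm$ is in particular an $\Fq$-linear space of $m\times m$ matrices.
The case $\ell=1$ therefore gives the same time bound and approximation gap for MinRank.

\section{Arbitrary Extension Degrees}\label{sec:prime}

The rank test uses a large subfield of $\Fqm$, whereas cryptographic proposals often take $m$ to be prime.
We now show that the lower bound does not depend on subfields.
The price is a smaller gap and a random choice of the code.

\begin{theorem}[All Extension Degrees]\label{thm:prime}
Fix rational numbers $R,\varepsilon\in(0,1)$.
There is a constant $c$ such that the following holds for every sufficiently large integer $m$ and $u=\lfloor(1-R)m/32\rfloor$.

One can sample in time $\poly(m)$ a linear code $\Code\subseteq\Fqm^m$ of dimension $\lfloor Rm\rfloor$, and map in time $\poly(m)$ every 3-CNF formula $\varphi$ with at most $m^22^{-c\sqrt{\log m}}$ clauses to a word $\bm r_\varphi$, with the following property.
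With probability at least $1-4q^{-m}$, for all such $\varphi$, the rank distance from $\bm r_\varphi$ to $\Code$ is at most $18u$ if $\varphi$ is satisfiable, and at least $(19-\varepsilon)u$ otherwise.
\end{theorem}

As in Corollary~\ref{cor:eth}, randomized ETH then implies that decoding takes time $2^{m^{2-o(1)}}$, also when $m$ is restricted to primes.

Write $\Fqm=\Fq(z)$, and let $\Ps_j$ be the span of $1,z,\dots,z^{j-1}$, with $\Ps_0=0$.
We simulate a smaller field by computing with polynomials in $z$ modulo an irreducible polynomial $p$.
The variables of the code range over all of $\Fqm$, so we first need to force them to be polynomials of small degree.
Lemma~\ref{lem:denominator} achieves this up to a common denominator.

\begin{lemma}[Common Denominator]\label{lem:denominator}
Let $K,t,m_0,U$ be positive integers with $2t<m_0$ and $U+m_0\le m$.
Put $n_1=t+\lceil(K+1)m/(t+1)\rceil$, and choose $\bm G_1\in\Ps_{m_0}^{K\times n_1}$ uniformly at random.
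With probability at least $1-4q^{-m}$, the following holds for every $\bm\xi\in\Fqm^K$.
If the entries of $\bm\xi\bm G_1$ span a space of dimension at most $t$ modulo $\Ps_U$, then there is a monic polynomial $b$ over $\Fq$ of degree at most $2t$ with $b(z)\xi_i\in\Ps_{U+2t}$ for all $i$.
\end{lemma}

\begin{proof}
For $\bm\xi\in\Fqm^K$ put $\Vs_j=\Ps_U+\sum_i\xi_i\Ps_j$.
Modulo $\Ps_U$, the entries of $\bm\xi\bm G_1$ are independent and uniform in $\Vs_{m_0}/\Ps_U$.
Suppose that this space has dimension greater than $2t$, and project it onto a space of dimension $2t+1$.
The latter has at most $4q^{t(t+1)}$ subspaces of dimension $t$.
So the entries span at most $t$ dimensions with probability at most
\[
4q^{t(t+1)}q^{-(t+1)n_1}\le4q^{-(K+1)m}.
\]
We take a union bound over the $q^{Km}$ vectors $\bm\xi$.
With probability at least $1-4q^{-m}$, every $\bm\xi$ that satisfies the hypothesis has $\dim(\Vs_{m_0}/\Ps_U)\le2t$.

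Fix such a $\bm\xi$.
The chain $\Ps_U=\Vs_0\subseteq\dots\subseteq\Vs_{2t+1}\subseteq\Vs_{m_0}$ has $\Vs_{j+1}=\Vs_j$ for some $j\le2t$.
Choose $e_1,\dots,e_\beta\in\sum_i\xi_i\Ps_j$ that form a basis of $\Vs_j/\Ps_U$, so that $\beta\le2t$.
All $ze_l$ and all $\xi_i$ lie in $\Vs_{j+1}=\Vs_j$.
Hence, for the column vector $\bm e$ of the $e_l$, there is a matrix $M\in\Fq^{\beta\times\beta}$ with $(zI-M)\bm e\in\Ps_U^\beta$.
Let $b$ be the characteristic polynomial of $M$, with $b=1$ if $\beta=0$.
Multiplication by the adjugate of $zI-M$ gives $b(z)e_l\in\Ps_{U+\beta}$.
Each $\xi_i$ is an $\Fq$-combination of the $e_l$ plus an element of $\Ps_U$, so $b(z)\xi_i\in\Ps_{U+\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
We may assume $\varepsilon\le\min\{R,1-R\}$.
Put $m_0=8u$ and $U=2m_0$, so that $4m_0\le m$.
Apply Proposition~\ref{prop:core} with $\ell=1$ and $\nu=8$ over $\mathbb F_{q^{m_0}}$, represented by polynomials modulo an irreducible $p$ of degree $m_0$.
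This gives a generator matrix $\bm G_0$ with $K\le4\varepsilon u/21$ rows and $4u$ columns, and a word $\bm y$ that depends on $\varphi$.
We regard their entries as elements of $\Ps_{m_0}\subseteq\Fqm$.

Let $t=\lceil(3-\varepsilon)u\rceil-1$.
For large $u$ we have $2u\le t<3u$, so $2t<m_0$.
Choose $\bm G_1$ as in Lemma~\ref{lem:denominator}, and assume that its conclusion holds.
Let $\bm s$ list a basis of the $U$-dimensional space $\Ss=p(z)\Ps_U$.
The words
\[
\bm e(\bm\xi)=\bigl(\bm s,\ \ p(z)\,\bm\xi\bm G_1,\ \ \bm y-\bm\xi\bm G_0\bigr),\qquad\bm\xi\in\Fqm^K,
\]
form a coset of a linear code that does not depend on $\varphi$.
We put $\bm r_\varphi=\bm e(\bm 0)$.
The rank of $\bm e(\bm\xi)$ equals $U$ plus the rank of its last two parts modulo $\Ss$.

Suppose that $\varphi$ is satisfiable.
Then some $\bm\xi\in\Ps_{m_0}^K$ makes $\bm y-\bm\xi\bm G_0$ a word of rank $2u$ modulo $p$.
Its entries lie in $\Ps_U$, and the multiples of $p$ in $\Ps_U$ lie in $\Ss$.
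The entries of $p(z)\bm\xi\bm G_1$ lie in $\Ss$ as well.
So $\bm e(\bm\xi)$ has rank at most $U+2u=18u$.

Conversely, suppose that $\rk_q\bm e(\bm\xi)\le U+t$ for some $\bm\xi$.
Then $\bm\xi\bm G_1$ has rank at most $t$ modulo $\Ps_U$.
Lemma~\ref{lem:denominator} gives $b$ with $\bm a=b(z)\bm\xi\in\Ps_{3m_0}^K$.
Moreover, the vectors $\bm w\in\Fq^{4u}$ with $(\bm y-\bm\xi\bm G_0)\bm w^\top\in\Ss$ form a subspace of codimension at most $t$.
For each such $\bm w$,
\[
\bigl(b(z)\bm y-\bm a\bm G_0\bigr)\bm w^\top=b(z)p(z)f(z)\qquad\text{with }\deg f<U.
\]
Both sides are polynomials in $z$ of degree less than $4m_0\le m$, so this is an identity of polynomials.
Reduce it modulo $p$.
The polynomial $b$ is invertible modulo $p$, since $\deg b<m_0$.
Therefore the word $\bm y-(b^{-1}\bm a)\bm G_0$ over $\mathbb F_{q^{m_0}}$ has rank at most $t<(3-\varepsilon)u$.
By Proposition~\ref{prop:core}, $\varphi$ is satisfiable.
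An unsatisfiable formula thus has distance at least $U+t+1\ge(19-\varepsilon)u$.

It remains to adjust the length and the dimension.
For large $m$ we have $K+1\le\varepsilon u/5$, and hence $n_1\le3u+\varepsilon m/10+1$.
The length is
\[
U+n_1+4u\le23u+\frac{\varepsilon m}{10}+1\le(1-R)m,
\]
and the dimension is at most $K\le\lfloor Rm\rfloor$.
Padding gives length $m$ and dimension $\lfloor Rm\rfloor$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}

Under ETH, the worst-case complexity of decoding linear codes in the rank metric with $m=n$ is $2^{n^{2-o(1)}}$.
In the sum-rank metric with polynomially many square blocks it is $2^{\ell m^{2-o(1)}}$.
The lower bounds hold at every rate and for explicit codes.
In the rank metric they also hold for approximate decoding and, with a randomized reduction, for prime extension degrees.

\subsection{Remarks on Generality}

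Our results concern worst-case received words and specially constructed codes.
They say nothing about random codes, and so do not prove any cryptosystem secure.
The error rank is proportional to $m$, and we do not claim that it is below half the minimum distance.
The constructions are built from Gabidulin codewords, but the resulting codes are not themselves Gabidulin or linearized Reed--Solomon codes.

The reduction of Theorem~\ref{thm:main} is classical and deterministic.
It therefore gives the same bound for quantum decoders if 3-CNF formulas with $N$ clauses cannot be decided in quantum time $2^{o(N)}$.

\subsection{Outlook \& Future Work}

Apart from logarithmic factors, the loss $2^{O(\sqrt{\log m})}$ comes only from embedding scalar products into a matrix product.
We do not know whether ETH implies a bound of exactly $2^{\Omega(n^2)}$.
It would also be interesting to obtain a nearly quadratic exponent for every constant approximation factor, for the minimum distance problem, and for decoding Gabidulin codes beyond half the distance, where the decoder of~\cite{RJB20} has a quadratic exponent.

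\appendix

\section{Proofs from Sections~\ref{sec:prelim} and~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

\begin{proof}
The map $\sigma$ permutes $\Fqu$, so shifting all coefficients of $v_i$ by the same number of positions does not change $v_i(\Fqu)$.
We may therefore assume that the $\rho$ independent coefficients all belong to $x^0$, or all belong to $x^\Delta$.
Choose an $\Fqu$-linear map $\Fqm\to\Fqu^\rho$ that sends them to the unit vectors.

It suffices to show that the $\Fq$-space of all $\bm f\in\Fqu^\rho$ with $\sum_iv_i(f_i)=0$ has dimension at most $\rho\Delta$.
Applying the chosen map to this equation gives
\[
\sum_{l=0}^{\Delta}M_l\,\sigma^l(\bm f)=\bm 0,
\]
where $M_l\in\Fqu^{\rho\times\rho}$ and one of $M_0,M_\Delta$ is the identity.
So the $u$-periodic sequence $\bm y_j=\sigma^j(\bm f)$, $j\in\ZZ$, satisfies
\[
\sum_{l=0}^{\Delta}\sigma^j(M_l)\,\bm y_{j+l}=\bm 0\qquad\text{for all }j.
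\]
A periodic solution of this recurrence is determined by $\Delta$ consecutive terms.
The periodic solutions thus form an $\Fqu$-space of dimension at most $\rho\Delta$.

Finally, $\Fq$-independent vectors $\bm f$ give $\Fqu$-independent sequences.
Otherwise, take a dependency among the sequences with as few terms as possible and with one coefficient equal to $1$.
Applying $\sigma$ and shifting the index gives a second dependency.
By minimality the two coincide, so all coefficients lie in $\Fq$.
The term $j=0$ is then an $\Fq$-dependency among the vectors, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:system}}\label{app:system}

\begin{proof}
We describe a computation with $h\times h$ matrices.
Each constant, sum, difference or product in it adds one unknown to the system.
A product is declared free and is fixed by a product equation.
The condition $Z=0$ is imposed by the product equation $0=I\cdot Z$.

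Behrend's construction~\cite{Beh46} gives, in time $\poly(h)$, a power of two $w\ge h2^{-O(\sqrt{\log h})}$ and distinct integers $s_0,\dots,s_{w-1}\in[0,h/2)$ such that $s_b+s_c=2s_a$ implies $a=b=c$.
Since all $s_a$ are less than $h/2$, this also holds modulo $h$.
We store $w\times w$ matrices in the top left corner of $h\times h$ matrices, with zeros elsewhere.
Selecting, deleting or reordering rows or columns is a multiplication by a constant matrix.

\emph{Shears.}
Let $\mathsf S_1$ move the entry in position $(i,j)$ to $(i+j,j)$, and let $\mathsf S_2$ move it to $(i,i+j)$, with indices modulo $h$.
Let $P$ be the matrix that shifts rows cyclically by one.
Let $Q_l$ be the diagonal $0/1$ matrix that selects the columns whose index has bit $l$ equal to one.
Then $\mathsf S_1$ is the composition of the maps
\[
X\longmapsto P^{2^l}XQ_l+X(I-Q_l),\qquad0\le l<\lceil\log h\rceil .
\]
So $\mathsf S_1$ takes $O(\log h)$ operations.
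The same holds for $\mathsf S_1^{-1}$ and, with rows and columns exchanged, for $\mathsf S_2$.

\emph{Entrywise products.}
For a $w\times w$ matrix $X$, let $X^\flat$ have the entry $X[a,k]$ in position $(-s_a,k)$ and zeros elsewhere.
Given two such matrices $X$ and $Y$, compute
\[
X'=\mathsf S_1(\mathsf S_2(X^\flat)),\qquad Y'=\mathsf S_1(Y^\flat).
\]
Then $X[a,k]$ is in position $(k-2s_a,k-s_a)$ of $X'$, and $Y[a,k]$ is in position $(k-s_a,k)$ of $Y'$.
Consider
\[
(X'Y')[k-2s_a,k]=\sum_jX'[k-2s_a,j]\,Y'[j,k].
\]
A nonzero term needs $j=k-s_c$ for some $c$, and $j-(k-2s_a)=s_b$ for some $b$.
Then $s_b+s_c=2s_a$, so $a=b=c$.
The sum therefore equals $X[a,k]\,Y[a,k]$.
Applying $\mathsf S_1^{-1}$ moves this entry to $(-2s_a,k)$.
Selecting these rows and columns gives $X\circ Y$, after $O(\log h)$ operations in total.

\emph{Permutations.}
Call a tuple of $\mu$ matrices of size $w\times w$ an \emph{array}, and index its entries by $\{0,1\}^d$, where $2^d=\mu w^2$.
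Each bit of the index belongs to the row number, the column number or the matrix number.
So the array $X^{(l)}$ obtained from $X$ by flipping bit $l$ of the index takes $O(\mu)$ operations.

By~\cite{Ben64,Wak68}, every permutation of $\{0,1\}^d$ is a product of $2d-1$ layers, which can be found in time $\poly(2^d)$.
Each layer exchanges some disjoint pairs of indices that differ only in one bit $l$, and the bits used by successive layers are always $d,d-1,\dots,1,\dots,d$.
A layer acts as
\[
X\longmapsto X+M\circ\bigl(X^{(l)}-X\bigr),
\]
where the constant $0/1$ array $M$ marks the exchanged indices.
Any permutation of the entries of an array thus takes $O(\mu\log(\mu h)\log h)$ operations.
Only the constants depend on the permutation.

\emph{Formulas.}
Let $\varphi$ have at most $\mu w^2/3$ clauses, each with exactly three literals (repetitions are allowed).
Assign a different array index to each occurrence of a literal.
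Let $\pi_1$ permute the occurrences of each variable cyclically, and let $\pi_2$ permute the three occurrences in each clause cyclically.
Both permutations fix the unused indices.
Let the constant array $T$ have entry $1$ at positive literals and $0$ elsewhere.
For a free array $X$, compute $Y=X-T$ and impose
\[
X-\pi_1(X)=0,\qquad Y\circ\pi_2(Y)\circ\pi_2(\pi_2(Y))=0.
\]

The first condition gives each variable a single value in $\Fq$.
The second says that every clause has an occurrence where $X$ agrees with $T$, and that $X$ vanishes at the unused indices.
A satisfying assignment of $\varphi$ therefore gives a solution.
Conversely, given a solution, we satisfy $\varphi$ by making exactly the variables with value $1$ true.

The system uses three permutations and two further entrywise products of arrays.
Its size is $O(\mu\log(\mu h)\log h)$, and its shape does not depend on $\varphi$.
Finally, $\mu w^2/3\ge\mu h^22^{-c_0\sqrt{\log h}}$ for a suitable $c_0$.
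\end{proof}

\end{document}
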